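\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Complete screening of nuclei by very strong magnetic fields\\ in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an extended nucleus in a constant magnetic field $B$. According to the Dirac equation, the ground state level of a heavy nucleus lies in the lower continuum for all large $B$, which signals spontaneous pair creation.

We prove that the opposite happens in quantum electrodynamics with an ultraviolet cutoff $\sqrt B\lesssim\Lambda\ll B^{2/3}$. For every nuclear charge and every value of the fine structure constant, the energy of the nucleus tends to zero as $B\to\infty$, also in infinite volume, and positron emission becomes energetically impossible. In boxes growing slowly with $B$, the nucleus can be removed from the Hamiltonian by a unitary transformation, up to a vanishing error, and the ground state level returns to the top of the gap.

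Electrons, positrons and photons are all quantized, and neither perturbation theory nor a mean-field approximation is used. The proof rests on the chiral anomaly, which allows us to stretch the nuclear charge along the field lines at a small cost.
\end{abstract}

\noindent{\it Keywords}: quantum electrodynamics, critical magnetic field, pair creation, vacuum polarization, chiral anomaly, Landau levels

\section{Introduction}

A strong magnetic field increases the binding energy of an electron to a nucleus \cite{AHS}. In the Dirac equation, the ground state level eventually reaches the lower continuum \cite{ORS}. Dolbeault, Esteban and Loss proved this in \cite{DEL1} and characterized the {\sl critical magnetic field} in \cite{DEL2}. They stressed that the one-body equation only indicates a scale, and that pair creation has to be decided in quantum electrodynamics (QED). Here we decide it for extended nuclei in the limit of large fields.

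In the physics literature, the question has been studied by inserting the one-loop, linearly screened potential of Shabad and Usov \cite{SU} into a one-body equation. The levels are then found to freeze as $B\to\infty$ \cite{SU,MV}, so that light nuclei never become critical \cite{GMV}. The closest work is that of Godunov and Vysotsky \cite{GV}, who include the size of the nucleus. They find numerically that nuclei with $60\le Z<210$ are critical in a bounded range of fields, and that those with $Z\ge210$ remain critical at any field. They also note that they neglect a long-range effect of the nuclear size, which matters for $B\gtrsim4\cdot10^{10}$ in natural units. These computations control neither the nonlinear response of the vacuum nor the higher orders in the fine structure constant $\alpha$, although $\alpha B$ is large. On the mathematical side, the polarized vacuum has been studied in mean-field models \cite{HLS,GLS}. For QED with cutoffs there are existence results for ground states \cite{BDG,Tak} and bounds on the vacuum energy \cite{ZV}. These works do not address large magnetic fields.

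Our results are stated in Section~\ref{Sec:main}. Theorem~\ref{Thm1} says that the vacuum screens any extended nucleus completely as $B\to\infty$, so that no such nucleus remains critical. Theorem~\ref{Thm2} says that, in slowly growing boxes, the binding energy becomes negligible compared with the electron mass. Section~\ref{Sec:proofs} contains the proofs. In Section~\ref{Sec:ext} we check that the same model reproduces the prediction of the Dirac equation when the limit $\alpha\to0$ is taken first.

Two ideas are borrowed. In one space dimension, an external charge can be traded for a phase of the mass term by a chiral rotation; see Coleman, Jackiw and Susskind \cite{CJS}, and \cite{AFS}. We turn this into a trial state for the three-dimensional interacting theory, and the main work is to bound its cost independently of the volume. The lower bound, Lemma~\ref{LemVW}, is a Hamiltonian form of the positivity argument of Vafa and Witten \cite{VW}. Its proof uses contractions of an indefinite form, as in \cite{Wei}.

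\section{Main results}\label{Sec:main}

We take $\hbar=c=1$ and a bare electron mass equal to $1$. Space is the torus $(\R/L\Z)^3$, $L\ge2$, with points $x=(x_\perp,z)$. The field is $(0,0,B)$, with $B\ge1$ and $d:=BL^2/2\pi$ an integer. Let $\pi_1$, $\pi_2$ be the magnetic momenta, $[\pi_1,\pi_2]=iB$. Let $P_\perp:=\sigma_1\pi_1+\sigma_2\pi_2$, and let $p:=-i\partial_z$ with antiperiodic boundary conditions. We use the chiral representation
\[
\gamma=\begin{pmatrix}\mathbb I&0\\0&-\mathbb I\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&\mathbb I\\\mathbb I&0\end{pmatrix},\qquad
v:=\gamma\,\sigma_3,\qquad R:=\frac{1+\gamma}2 .
\]
The Pauli matrices act inside the blocks, and the Dirac operator is $v\,p+\gamma P_\perp+\beta$.

The cutoff is given by an integer $N\ge0$ and a number $\Lambda$ such that
\[
\Lambda^2\ge2B\,(N+1).
\]
Let $\Pi$ be the projector onto the Landau levels $P_\perp^2\le2BN$, and $\mathcal K$ its range in the four-spinors of $x_\perp$. The case $N=0$ is the Landau level ansatz. The one-body space is $\mathfrak h:=L^2(\R/L\Z;\mathcal K)$, on which a function $f(x)$ acts as $\Pi f\Pi$. Along the field we keep all momenta and, in the spirit of \cite{GLS}, increase the kinetic energy above $\Lambda$:
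\[
D:=v\,\epsilon(p)+\gamma P_\perp+\beta,\qquad\epsilon(p):=p+p^3/\Lambda^2 .
\]
This regularization respects chiral symmetry.

Let $\mathcal F$ be the fermionic Fock space built on the Dirac sea $S:=\mathbf 1(v\,p<0)$, and let $J(X)$ be the normal ordered second quantization of $X$. In a state with one-body density matrix $\Gamma$, its expectation is $\av{J(X)}=\tr X(\Gamma-S)$. We set
\[
K:=J(v\,\epsilon(p))\ge0,\qquad Q:=J(1),\qquad\rho_k:=J(e^{-ik\cdot x}).
\]
Thus $Q$ is the number of electrons minus the number of positrons.

Photons are treated in the Coulomb gauge. Let $\mathcal B:=\{k\in\frac{2\pi}L\Z^3:0<|k|\le\Lambda\}$. Let $\mathcal V$ be the space of real divergence-free fields $A=\sum_{k\in\mathcal B}A_k\,e^{-ik\cdot x}$, with the $L^2$ scalar product. The field energy acts on $L^2(\mathcal V)$ as
\[
H_f:=-2\pi\alpha\,\nabla_A^2+\int\Big(\frac{|\nabla\wedge A|^2}{8\pi\alpha}+\Lambda^2\,A\cdot\mathsf M A\Big)\,d^3x .
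\]
The last term is the photon mass counterterm, which is needed because the cutoff breaks gauge invariance. We do not have to tune it: $\mathsf M$ is any symmetric matrix with $c_0\le\mathsf M\le1/c_0$, for some fixed $c_0>0$.

The nuclear charge density is $Z\,n$, where $Z\in\R$ and $n\in C_0^\infty(\R^3,\R)$ is fixed. With $\hat n(k):=\int n\,e^{-ik\cdot x}d^3x$ and $|X|^2:=X^*X$, the Hamiltonian on $\mathcal F\otimes L^2(\mathcal V)$ is
\begin{equation}\label{H}
H(Z):=J(D-\gamma\,\sigma\cdot A)+H_f+W(Z),\qquad
W(Z):=\frac{2\pi\alpha}{L^3}\sum_{k\in\mathcal B}\frac{|\rho_k-Z\,\hat n(k)|^2}{|k|^2}.
\end{equation}
It is defined as a quadratic form in Lemma~\ref{LemForm}. Everything below also applies to the no-photon model, where $\mathcal V=\{0\}$. Constants denoted by $C$, $\delta_0$, $\varepsilon_0$ are positive and depend only on $n$, $c_0$ and an arbitrary upper bound for $\alpha$.

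Let $E_q(Z)$ be the lowest eigenvalue of $H(Z)$ in the sector $Q=q$. The {\sl ground state level} and the physical masses of the electron and the positron are
\[
\lambda(Z):=E_1(Z)-E_0(Z),\qquad M_\pm:=E_{\pm1}(0)-E_0(0).
\]
The interval $(-M_-,M_+)$ replaces the gap of the Dirac operator. The nucleus is {\sl critical} if $\lambda(Z)$ reaches $-M_-$ as $L\to\infty$.

\begin{theorem}\label{Thm1}
Let $\alpha>0$ and $\delta:=\Lambda^{3/2}/B+1/L$. If $\delta\le\delta_0$ and $|Z|\le B$, then
\begin{equation}\label{screen}
0\le E_0(Z)-E_0(0)\le\Delta:=C\,Z^2\,\delta\,|\log\delta|
\end{equation}
and
\begin{equation}\label{nopairs}
E_q(Z)-E_0(Z)\ge|q|-\Delta\qquad\forall\,q\in\Z .
\end{equation}
In particular, for any fixed $\alpha$ and $Z$, $\liminf\lambda(Z)\ge1$ when $B$ and $L$ tend to infinity in any manner, with $\Lambda=o(B^{2/3})$.
\end{theorem}

The difference in \eqref{screen} includes the electrostatic self-energy of the nucleus. The theorem says that the vacuum cancels all of it. By \eqref{nopairs}, the ground states of $H(Z)$ have $Q=0$ once $\Delta<1$. Binding $q$ electrons and sending $q$ positrons away costs
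\[
E_q(Z)-E_0(Z)+E_{-q}(0)-E_0(0)\ge2\,|q|-\Delta .
\]
If $\Lambda^2/B$ is bounded and $L\to\infty$, then $\Delta=O(Z^2B^{-1/4}\log B)$. The fields for which a nucleus of charge $Z\ge2$ is critical are then bounded by a constant times $Z^8(\log Z)^4$. If $\Lambda=B^\theta$ with $1/2<\theta<2/3$, the number of Landau levels may tend to infinity.

In boxes which grow slowly with $B$, we control the whole spectrum.

\begin{theorem}\label{Thm2}
Let $\alpha>0$ and $\varepsilon:=L^2\Lambda^{3/2}/B+(L^{-1}\log L)^{1/2}$. If $(1+|Z|)\,\varepsilon\le\varepsilon_0$, there is a unitary operator $U$, commuting with $Q$, such that
\begin{equation}\label{invisible}
\pm\big(U^*H(Z)\,U-H(0)\big)\le C\,|Z|\,\varepsilon\,\big(H(0)-E_0(0)+1\big).
\end{equation}
In particular, $|\lambda(Z)/M_+-1|\le C\,|Z|\,\varepsilon$.
\end{theorem}

\section{Proofs}\label{Sec:proofs}

\subsection{Preliminary results}

We first recall the structure of the Landau levels. One has $\mathcal K=\C^d\otimes\mathcal C$, where $P_\perp$, $\sigma_3$, $\gamma$ and $\beta$ act on $\mathcal C$. For each value of $\gamma$, the space $\mathcal C$ contains the oscillator states $|0\rangle,\dots,|N\rangle$ with $\sigma_3=1$, and $|0\rangle,\dots,|N-1\rangle$ with $\sigma_3=-1$. With $\xi:=(-\pi_2,\pi_1)/B$ and $k,k'\in\frac{2\pi}L\Z^2$,
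\[
e^{ik\cdot x_\perp}=T_k\otimes e^{ik\cdot\xi},\qquad T_k^*=T_{-k},\qquad T_k\,T_{k'}=e^{ik\wedge k'/2B}\,T_{k+k'} .
\]
Let $\tau$ be the normalized trace on $\C^d$. The $d^2$ unitaries $T_k$ with $k\in[-BL/2,BL/2)^2$ form an orthonormal basis of the $d\times d$ matrices for $\tau$. Changing $k$ by an element of $BL\,\Z^2$ only changes $T_k$ by a phase. A matrix-valued function of $z$ therefore has a Fourier series
\[
F=\sum_m\hat F(m)\,\T_m,\qquad\T_m:=e^{im_3z}\,T_{m_\perp},
\]
where $m\in\frac{2\pi}L\Z^3$ and $m_\perp$ lies in the above square.

On $\mathcal K$ we have $\pi_1^2+\pi_2^2\le\Lambda^2$. The diamagnetic inequality for the heat kernel at time $\Lambda^{-2}$ gives
\begin{equation}\label{density}
\tr\Pi(x_\perp,x_\perp)\le C\Lambda^2,\qquad\dim\mathcal K\le C\Lambda^2L^2 .
\end{equation}
In a given state, we write
\[
\Theta:=\Lambda^4L^3,\qquad\E:=\av{K+H_f+W(0)}+\Theta .
\]
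A {\sl multiplication operator} is an operator $X$ on $\mathfrak h$ given by a smooth function $z\mapsto X(z)\in\operatorname{End}\mathcal K$. We let $\|X\|_2^2:=\int\tr|X(z)|^2\,dz$.

\begin{lemma}\label{LemBounds}
The following bounds hold in every state with $\av K<\infty$.

{\rm(i)} If $X$ is a multiplication operator, possibly depending on $A$, and $s\ge1$, then
\[
|\av{J(X)}|\le C\,s^{-1}\,\av{\|X\|_2^2}^{1/2}\,\big(\av K+s^4\,\Theta\big)^{1/2}.
\]

{\rm(ii)} For $j=0,1,2$,
\[
|\av{J(\T_m\,v\,R\,(p/\Lambda)^j)}|\le C\,(1+|m_3|)^3\,\Lambda^{-1}\big(\av K+\Theta\big).
\]

{\rm(iii)} With $R$, or with $1-R$ in its place,
\[
L^{-3}\sum_{k\in\mathcal B}\av{|J(\T_m\,e^{-ik\cdot x}R)|^2}\le C\,(1+|m_3|)\,\Lambda^2\big(\av K+\Theta\big).
\]
\end{lemma}

\begin{proof}
Let $G:=\Gamma-S$, $S^\perp:=1-S$ and $\mathcal G:=S^\perp GS^\perp-SGS$. As in \cite{BBHS}, $0\le\Gamma\le1$ implies $G^2\le\mathcal G\le1$. Moreover $\tr|\epsilon(p)|\,\mathcal G=\av K$. Let $\omega:=s^3\Lambda+|\epsilon(p)|$. Separating $|p|\le s\Lambda$ from $|p|>s\Lambda$, we find
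\[
\tr\omega\,\mathcal G\le2\av K+Cs^4\,\Theta,\qquad L^{-1}\sum_p\omega^{-1}\le Cs^{-2}.
\]
Now $|\tr XG|^2\le\tr(X\omega^{-1}X^*)\,\tr(\omega\,G^2)$. This proves (i) for each value of $A$, and we integrate over $A$ with the Cauchy-Schwarz inequality.

For (ii), call $X$ the one-body operator and take $s=1$. The diagonal blocks of $G$ contribute at most $\|\omega^{-1/2}X\omega^{-1/2}\|\tr\omega\,\mathcal G$, and this operator norm is at most $C(1+|m_3|)^{3/2}/\Lambda$. The blocks $S^\perp XS$ and $SXS^\perp$ have rank at most $C\Lambda^2L^3|m_3|$ and norm at most $(1+|m_3|)^2$. Since $\|G\|\le1$, (ii) follows.

For (iii), let $g\in\mathcal K$ be a unit vector with $vg=\pm g$, and $\varrho(\kappa):=J(|g\rangle\langle g|\,e^{i\kappa z})$ for $\kappa\in\frac{2\pi}L\Z$. We use the commutation relation and the Kronig identity for one chiral fermion \cite{ML,vDS}:
\[
[\varrho(-\kappa),\varrho(\kappa)]=\pm\frac{L\kappa}{2\pi},\qquad
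\frac\pi L\,\varrho(0)^2+\frac{2\pi}L\sum_{\pm\kappa>0}\varrho(\kappa)\,\varrho(-\kappa)=J(v\,p\,|g\rangle\langle g|).
\]
For $g$ of any norm, they imply
\begin{equation}\label{kronig}
L^{-1}\sum_{|k_3|\le\Lambda}\av{|\varrho(m_3-k_3)|^2}\le C\,\|g\|^2\av{J(v\,p\,|g\rangle\langle g|)}+C\,\|g\|^4\,L\Lambda\,(\Lambda+|m_3|).
\end{equation}
For $j=1,2$, let $\varphi_j(x_\perp)\in\mathcal K$ represent the evaluation at $x_\perp$ of the $j$-th spinor component. It is an eigenvector of $v$, and $\|\varphi_j\|^2\le C\Lambda^2$ by \eqref{density}. We have
\[
\T_m\,e^{-ik\cdot x}R=e^{i(m_3-k_3)z}\int e^{-ik_\perp\cdot x_\perp}\sum_j|T_{m_\perp}\varphi_j\rangle\langle\varphi_j|\;d^2x_\perp .
\]
Apply Bessel's inequality to the sum over $k_\perp$. By polarization, $|T_{m_\perp}\varphi_j\rangle\langle\varphi_j|=\frac14\sum_{l=0}^3i^l\,|g_{jl}\rangle\langle g_{jl}|$ with $g_{jl}:=T_{m_\perp}\varphi_j+i^l\varphi_j$. Use \eqref{kronig} for each $g_{jl}$. Since $\int\sum_{j,l}|g_{jl}\rangle\langle g_{jl}|\,d^2x_\perp=8R$ and $J(v\,p\,R)\le K$, we obtain (iii). For $1-R$, take $j=3,4$.
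\end{proof}

\begin{lemma}\label{LemForm}
The form \eqref{H} is closed and bounded below on the form domain of $K+H_f$, and $H(Z)$ has compact resolvent. In every state,
\begin{equation}\label{apriori}
\E\le C\,\big(\av{H(0)}-E_0(0)+C\,\Theta\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{density}, $\|\gamma P_\perp+\beta\|_2^2\le C\Theta$ and $\|\sigma\cdot A\|_2^2\le C\Lambda^2\int|A|^2\le CH_f$. Lemma~\ref{LemBounds}(i), with $s$ a large constant, gives
\[
\pm J(\gamma P_\perp+\beta-\gamma\,\sigma\cdot A)\le\tfrac12(K+H_f)+C\,\Theta .
\]
The form $W(Z)$ is nonnegative, and bounded by a multiple of $K+1$ by Lemma~\ref{LemBounds}(iii). Hence the form norm is equivalent to that of $K+H_f$, which has compact resolvent, and $\E\le2\av{H(0)}+C\Theta$.

It remains to see that $E_0(0)\le C\Theta$. Take the product of the Fock vacuum $\Omega$ and the ground state of $H_f$. There are at most $C\Lambda^3L^3$ oscillators, with frequencies at most $C\Lambda$. Moreover $\|\rho_k\Omega\|^2\le C\Lambda^2L^3|k|$, so that $\av{W(0)}\le C\Theta$.
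\end{proof}

\begin{lemma}\label{LemVW}
For all $Z\in\R$ and $q\in\Z$, $E_q(Z)\ge E_0(0)+|q|$.
\end{lemma}

\begin{proof}
It is enough to prove $E_q(Z)\ge\inf\operatorname{spec}H(0)+|q|$. Indeed, the case $Z=0$ then shows that the infimum is $E_0(0)$.

We first reduce to finitely many fermion modes. Let $\mathbb P$ project onto the states with no particle or hole at $|p|>P$. As $P\to\infty$, these states exhaust a form core. Let $H^P(Z)$ be the restriction of $H(Z)$ to them, with $\rho_k$ replaced by $\mathbb P\rho_k$. The operator $(1-\mathbb P)\rho_k\mathbb P$ is a sum of terms, in a number independent of $P$, each of which annihilates a particle or a hole with $|p|>P-\Lambda$. The replacement therefore changes the energy by $O(\av K/P)$. Hence the lowest eigenvalues of $H^P(Z)$, overall and in each sector, converge to those of $H(Z)$, and it suffices to treat $H^P$.

The range of $\mathbb P$ is the exterior algebra of $\mathfrak h_P:=\mathbf 1(|p|\le P)\,\mathfrak h$, whose dimension we call $2I$. On it, $J(X)=d\Gamma(X)-\frac12\tr X$ for any multiplication operator compressed to $\mathfrak h_P$. Up to a constant independent of $Z$,
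\[
H^P(Z)=H_f+d\Gamma(h(A))+\tfrac12\sum_a\big(J(X_a)-Zz_a\big)^2,\qquad h(A)=\gamma\,\mathsf k(A)+\beta .
\]
Here the $z_a$ are real, and the $X_a$ are multiples of $\cos(k\cdot x)$ and $\sin(k\cdot x)$. The matrices $X_a$ and $\mathsf k(A)$ are Hermitian and commute with $\gamma$ and $\beta$.

We compute the trace $\Tr_qe^{-TH^P(Z)}$ over the sector $Q=q$. By the Feynman-Kac formula for $H_f$, it is the integral of a fermionic trace over continuous periodic paths $A(t)$, against a positive measure independent of $Z$ and $q$. For each path we use the Lie product formula with step $t$, and we write $e^{-tY^2/2}$ as the average of $e^{i\mathsf gY}$ over a centered Gaussian variable $\mathsf g$ of variance $t$. The fermionic trace becomes a limit of Gaussian averages of
\[
e^{iZ\vartheta}\,\chi\;e_{I+q}(\mathsf U).
\]
Here $\mathsf U$ is a product of factors $e^{-th(A)}$, of total duration $T$, and of unitaries $e^{i\mathsf gX_a}$. The number $e_j(\mathsf U)$ is the $j$-th elementary symmetric function of its eigenvalues. Finally $\vartheta$ is real, and $\chi:=\exp(-\frac i2\sum\mathsf g\tr X_a)$. Since $\tr h=0$, we have $\chi^2\det\mathsf U=1$.

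The unitary factors preserve $(f,\beta f)$. Along $\dot f=-hf$, we have $\frac d{dt}(f,\beta f)=-2\|f\|^2\le-2\,|(f,\beta f)|$. If $\mathsf Uf=\mu f$, then $(f,\beta f)$ decreases strictly along the product and is finally multiplied by $|\mu|^2$. So it never vanishes, and either $|\mu|\le e^{-T}$ or $|\mu|\ge e^T$. Deforming $\mathsf k$ and the $\mathsf g$'s to zero turns $\mathsf U$ into $e^{-T\beta}$. Hence there are $I$ eigenvalues of each kind.

The matrix $i\gamma\beta$ anticommutes with $h$ and commutes with $X_a$, so it conjugates $\mathsf U^*$ to $\mathsf U^{-1}$. Therefore $\chi\det(1+\mathsf U)$ is real. It does not vanish during the deformation, so it is positive. If $\mathsf p$ is the modulus of the product of the $I$ large eigenvalues, then
\[
\chi\det(1+\mathsf U)\ge(1-e^{-T})^{2I}\,\mathsf p,\qquad|e_{I+q}(\mathsf U)|\le4^I\,e^{-|q|T}\,\mathsf p .
\]
As $\chi\det(1+\mathsf U)$ is the integrand for the full trace with $Z=0$,
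\[
\Tr_qe^{-TH^P(Z)}\le4^I(1-e^{-T})^{-2I}\,e^{-|q|T}\,\Tr e^{-TH^P(0)} .
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

\subsection{A chiral rotation}

The next lemma expresses the anomaly. It is a standard computation with loop groups, see \cite{CR}.

\begin{lemma}\label{LemAnomaly}
Let $w:\R/L\Z\to U(d)$ be smooth, with $w'=i\,a\,w$, and let $u:=wR+1-R$. There is a unitary $U$ on $\mathcal F$ which preserves the form domain of $K$ and satisfies, for every multiplication operator $X$,
\begin{align}
U^*J(X)\,U&=J(u^*Xu)+\frac1{2\pi}\int\tr\big(X\sigma_3\,a\,R\big)\,dz,\label{anomaly}\\
U^*K\,U&=K+K_u+\sum_{m,m'}\overline{\hat w(m')}\,\hat w(m)\,J\Big(\T_{m'}^*\T_m\,v\,R\,\big(\epsilon(p+m_3)-\epsilon(p)\big)\Big).\label{kinetic}
\end{align}
Here $K_u$ is a number, with $0\le K_u\le C\Lambda^2L^3\sum_m|\hat w(m)|^2\,(m_3^2+m_3^4)$.
\end{lemma}

\begin{proof}
The operator $uSu^*-S$ has the smooth kernel
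\[
\frac{v\,\big(u(z)\,u(z')^*-1\big)}{2iL\,\sin(\pi(z-z')/L)},
\]
equal to $\sigma_3\,aR/2\pi$ on the diagonal. It is Hilbert-Schmidt, so the Shale-Stinespring theorem (see \cite{CR}) provides a unitary $U$ which maps any state with density matrix $\Gamma$ to one with density matrix $u\Gamma u^*$. We write
\[
u\Gamma u^*-S=u(\Gamma-S)u^*+(uSu^*-S).
\]
For states in which finitely many modes are excited, both terms have smooth kernels. Formulas \eqref{anomaly} and \eqref{kinetic} follow for these states, with
\[
K_u=\tr v\,\epsilon(p)\,(uSu^*-S)=\dim(R\mathcal K)\sum_m|\hat w(m)|^2\sum_{0<p<|m_3|}\epsilon(p).
\]
Since
\begin{equation}\label{taylor}
\epsilon(p+t)-\epsilon(p)=t\,(1+3p^2/\Lambda^2)+(3t^2p+t^3)/\Lambda^2,
\end{equation}
Lemma~\ref{LemBounds}(ii) shows that $U$ is bounded on the form domain of $K$. The same holds for $U^*$, and the formulas extend by density.
\end{proof}

We now choose $w$. After a translation, $n$ is supported in $\{0<z<r\}$ for some $r\ge1$. We assume that
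\begin{equation}\label{range}
\eta:=\Lambda^3/B^2\le1,\qquad\zeta:=|Z|/B\le1,\qquad2\le\ell\le L/2r,
\end{equation}
where $\ell$ is a parameter. Let $\tilde n(k_\perp,z)$ be the Fourier transform of $n$ in $x_\perp$. On $[0,r]$, define
\[
a_0(z):=\frac{2\pi Z}d\sum_{|k_\perp|\le\Lambda}\tilde n(k_\perp,z)\,T_{k_\perp},\qquad w_0'=i\,a_0\,w_0,\qquad w_0(0)=1 .
\]
The matrix $a_0$ is Hermitian, so $w_0$ is a path in $U(d)$. We close it by running it backwards, $\ell$ times more slowly. Namely, $w:=w_0\circ\psi$, where $\psi(z):=z$ on $[0,r]$, $\psi(z):=r-(z-r)/\ell$ on $[r,r+r\ell]$, and $\psi:=0$ on the rest of $[0,L]$. This loop is smooth because $w_0$ is constant near $0$ and near $r$. Moreover $a=\psi'\,a_0\circ\psi$ is linear in $Z$ and has integral zero. By \eqref{anomaly}, $U$ commutes with $Q$.

For $X=e^{-ik\cdot x}$, the two spin directions cancel in the trace in \eqref{anomaly}, except for one oscillator state. The trace over $\mathcal C$ is the real number $\phi(k):=\langle N|e^{-ik_\perp\cdot\xi}|N\rangle$, and
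\[
0\le1-\phi(k)\le\tfrac12\langle N|(k_\perp\cdot\xi)^2|N\rangle\le|k|^2\Lambda^2/B^2 .
\]
Since $\Lambda<BL/2$, we obtain for $k\in\mathcal B$ the exact identity
\begin{equation}\label{stretch}
U^*\big(\rho_k-Z\hat n(k)\big)\,U=\rho_k+\rho_k'+Z\,r_k,
\end{equation}
where
\[
\rho_k':=J(w_k\,e^{-ik\cdot x}R),\qquad w_k:=w^*\,T_{k_\perp}^*w\,T_{k_\perp}-1,\qquad r_k:=(\phi(k)-1)\,\hat n(k)-\phi(k)\,\hat n_\ell(k)
\]
and $n_\ell(x):=\ell^{-1}n(x_\perp,r-(z-r)/\ell)$. Up to small terms, the nucleus has been replaced by a rod which is $\ell$ times longer.

To estimate the errors, let
\[
b(m):=\frac{\ell\,L^{-3}}{(1+\ell\,|m_3|)\,(1+|m|)^{10}} .
\]
Since $\ell\le L$, comparison with integrals gives
\begin{equation}\label{sums}
\sum_m(1+|m_3|)^6\,b(m)\le C\log\ell,\qquad\sum_m(1+|m_3|)^6\,b(m)^2\le C\,\ell\,L^{-3}.
\end{equation}

\begin{lemma}\label{LemFourier}
Let $y:=w-1$ and $k\in\mathcal B$. There are functions $y^1$ and $w_k^1$, linear in $Z$, with $\hat w_k^1(0)=0$ and
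\[
|\hat y|\le C\zeta\,b,\qquad|\hat y-\hat y^1|\le C\zeta^2\,b,\qquad
|\hat w_k|\le C\zeta\,\frac{|k|}B\,b,\qquad|\hat w_k-\hat w_k^1|\le C\zeta^2\,\frac{|k|\,\Lambda}{B^2}\,b .
\]
Moreover, $L^{-3}\sum_{k\in\mathcal B}|r_k|^2/|k|^2\le C\,(\ell^{-1}\log\ell+\eta)$.
\end{lemma}

\begin{proof}
For a matrix $X=\sum X_{m_\perp}T_{m_\perp}$ and $s\ge3$, let $|X|_s:=\max L^2(1+|m_\perp|)^s|X_{m_\perp}|$. The sum $L^{-2}\sum(1+|m_\perp|)^{-s}$ is bounded, and reduction modulo $BL\,\Z^2$ does not increase lengths. The multiplication rule of the $T_k$ thus gives
\begin{gather*}
|XY|_s\le C_s|X|_s|Y|_s,\qquad|[X,Y]|_s\le\frac{C_s}B\,|X|_{s+1}|Y|_{s+1},\\
|T_{k_\perp}^*X\,T_{k_\perp}-X|_s\le\frac{|k|}B\,|X|_{s+1}.
\end{gather*}
For a function on $[0,r]$, write $F=O(\mu)$ if $|\partial_z^jF|_s\le C_{j,s}\,\mu$ for all $j$ and $s$. On this interval $a=O(\zeta)$, because $2\pi/d=4\pi^2/(BL^2)$. From $y'=ia+iay$ and Gronwall's lemma,
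\[
y=O(\zeta),\qquad y-y^1=O(\zeta^2),\qquad\text{where }y^1:=i\int_0^za .
\]
Hence $a_k:=T_{k_\perp}^*a\,T_{k_\perp}-a$ and $w_k=(1+y^*)(T_{k_\perp}^*y\,T_{k_\perp}-y)$ are both $O(\zeta|k|/B)$. Next,
\[
w_k'=i\,w^*a_k\,w\,(1+w_k)=i\,a_k+i\,a_kw_k+i\,w^*[a_k,y]\,(1+w_k).
\]
With $w_k^1:=i\int_0^za_k$, this gives $w_k-w_k^1=O(\zeta^2|k|\Lambda/B^2)$. Also $\tau(w_k^1)=0$.

We extend $y^1$ and $w_k^1$ to the circle by composition with $\psi$, so that $\hat w_k^1(0)=0$. Each of the four functions to be estimated has the form $F\circ\psi$, where $F=O(\mu)$ vanishes near $0$ and is constant near $r$. In the norm $|\cdot|_{10}$, its integral over the circle is at most $C\ell\mu$, and that of each derivative is at most $C\mu$. Its Fourier coefficients are therefore bounded by
\[
C\mu\,L^{-3}(1+|m_\perp|)^{-10}\min\big(\ell,|m_3|^{-1},|m_3|^{-11}\big)\le C\mu\,b(m).
\]

The first term of $r_k$ contributes at most $C\Lambda^4/B^4\le C\eta$. For the second one,
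\[
|\hat n_\ell(k)|=|\hat n(k_\perp,-\ell k_3)|\le C\,(1+|k_\perp|)^{-1}(1+\ell\,|k_3|)^{-1}.
\]
The sum $L^{-2}\sum_{k_\perp}(1+|k_\perp|)^{-2}|k|^{-2}$ over $k\ne0$ is at most $C\log(2+1/|k_3|)$ if $k_3\ne0$, and at most $C\log L$ if $k_3=0$. Summing over $k_3$ gives $C(L^{-1}\log L+\ell^{-1}\log\ell)\le C\ell^{-1}\log\ell$.
\end{proof}

We can now list the effect of $U$ on each term of $H(Z)$. The kinetic energy is given by \eqref{kinetic}. The terms $H_f$ and $J(\gamma P_\perp)$ are unchanged, since $u$ commutes with $\gamma P_\perp$ and the trace in \eqref{anomaly} vanishes. That trace also vanishes for the mass term, so
\begin{equation}\label{mass}
\av{U^*J(\beta)\,U-J(\beta)}=2\operatorname{Re}\sum_m\hat y(m)\,\av{J(\T_m\,\beta R)},\qquad|\av{J(\T_m\,\beta R)}|\le C\,\E/\Lambda .
\end{equation}
The bound comes from Lemma~\ref{LemBounds}(i). For the coupling to the photons,
\begin{equation}\label{photon}
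U^*J(\gamma\,\sigma\cdot A)\,U-J(\gamma\,\sigma\cdot A)=Z\,\mathcal L(A)+\sum_mJ\Big(\T_m\,R\sum_{k\in\mathcal B}\hat w_k(m)\,\sigma\cdot A_k\,e^{-ik\cdot x}\Big),
\end{equation}
where $\mathcal L$ is a linear form independent of $Z$. Finally, for families $F=(F_k)$, $G=(G_k)$ of operators or numbers, let
\[
(F,G)_c:=\frac{2\pi\alpha}{L^3}\sum_{k\in\mathcal B}\frac{\av{F_k^*G_k}}{|k|^2},\qquad\|F\|_c^2:=(F,F)_c .
\]
Then $\|\rho\|_c^2\le\E$ and, by \eqref{stretch} with $\mathsf r:=(r_k)$,
\begin{equation}\label{coulomb}
\av{U^*W(Z)\,U-W(0)}=2\operatorname{Re}\,(\rho,\rho'+Z\mathsf r)_c+\|\rho'+Z\mathsf r\|_c^2,\qquad\rho_k'=\sum_m\hat w_k(m)\,J(\T_m\,e^{-ik\cdot x}R).
\end{equation}
For any numbers $c_k$, parts (i) and (iii) of Lemma~\ref{LemBounds} give
\begin{align}
\Big|\Big\langle J\Big(\T_m\,R\sum_kc_k\,\sigma\cdot A_k\,e^{-ik\cdot x}\Big)\Big\rangle\Big|&\le C\,\E\,\sup_k|c_k|,\label{photonbound}\\
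\big\|\big(c_k\,J(\T_m\,e^{-ik\cdot x}R)\big)\big\|_c&\le C\Lambda\,(1+|m_3|)^{1/2}\,\E^{1/2}\,\sup_k\frac{|c_k|}{|k|}.\label{coulombbound}
\end{align}

\subsection{Proof of Theorem \ref{Thm1}}

By Lemma~\ref{LemVW}, only the upper bound in \eqref{screen} has to be proved. Let $\av\cdot$ be the normalized trace over the ground state eigenspace of $H(0)$. In this state $Q=0$ by Lemma~\ref{LemVW}, and $\E\le C\Theta$ by \eqref{apriori}. Since $U$ commutes with $Q$,
\[
E_0(Z)-E_0(0)\le\av{U^*H(Z)\,U-H(0)} .
\]

The state is translation invariant in the following sense. The unitaries $T_k\,e^{itp}$ commute with $D$ and $S$, and translate the functions of $x$. Combined with the corresponding translation of $A$, they are symmetries of $H(0)$, hence of the state. They multiply $\T_m$ by a character, and distinct $m$ give distinct characters. Any product carrying a nontrivial character has expectation zero. In particular $\av{\rho_k}=0$ and $\av{A_k}=0$ for $k\in\mathcal B$.

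We show that all terms, except the energy of the rod, are bounded by a constant times
\[
\mathsf e:=\zeta^2\,\ell\,L^{-3}\,\Theta/\Lambda=Z^2\,\eta\,\ell .
\]
We use Lemma~\ref{LemFourier}, the second bound in \eqref{sums}, $b(0)=\ell L^{-3}$ and $\Lambda^2/B^2\le1/\Lambda$.

\smallskip\noindent{\sl Kinetic energy.} First, $K_u\le C\zeta^2\Lambda^2\ell\le C\mathsf e$. In the sum in \eqref{kinetic}, only $m=m'$ contributes. The first term of \eqref{taylor} drops out, because
\[
\sum_mm_3\,|\hat w(m)|^2=L^{-1}\int\tau(a)\,dz=0 .
\]
By Lemma~\ref{LemBounds}(ii), the rest is at most $C\,(\Theta/\Lambda)\sum_m(1+|m_3|)^3|\hat y(m)|^2\le C\mathsf e$.

\smallskip\noindent{\sl Mass term.} Only $m=0$ contributes to \eqref{mass}. Let $\Sigma:=\av{J(\beta R)}$. A constant rotation $w=e^{i\vartheta}$ changes the expectation of $H(0)$ by $2\operatorname{Re}\,(e^{i\vartheta}-1)\Sigma$. This must be nonnegative for all $\vartheta$, so $\Sigma$ is real. For our loop, unitarity gives $2\operatorname{Re}\hat y(0)=-\sum_m|\hat y(m)|^2$. The contribution is therefore $-\Sigma\sum_m|\hat y(m)|^2\le C\mathsf e$.

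\smallskip\noindent{\sl Coupling to the photons.} In \eqref{photon}, $\av{\mathcal L(A)}=0$ and only $m=0$ contributes. Since $\hat w_k^1(0)=0$,
\begin{equation}\label{zeromode}
|\hat w_k(0)|\le C\zeta^2\,|k|\,\Lambda\,B^{-2}\,\ell\,L^{-3}.
\end{equation}
By \eqref{photonbound}, the contribution is at most $C\zeta^2\Lambda^2B^{-2}\ell L^{-3}\,\Theta\le C\mathsf e$.

\smallskip\noindent{\sl Coulomb energy.} In \eqref{coulomb}, $(\rho,\mathsf r)_c=0$, and only $m=0$ contributes to $(\rho,\rho')_c$. By \eqref{coulombbound} and \eqref{zeromode}, $|(\rho,\rho')_c|\le C\mathsf e$. The terms of $\rho'$ with distinct $m$ are orthogonal for $(\cdot,\cdot)_c$, so
\[
\|\rho'\|_c^2\le C\zeta^2\Lambda^2B^{-2}\,\Theta\sum_m(1+|m_3|)\,b(m)^2\le C\mathsf e .
\]
Finally $\|\mathsf r\|_c^2\le C(\ell^{-1}\log\ell+\eta)$.

\smallskip Altogether,
\[
E_0(Z)-E_0(0)\le C\,Z^2\,\big(\eta\,\ell+\ell^{-1}\log\ell\big).
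\]
Take $\ell=1/(2r\delta)$ and $\delta_0=1/(4r)$. Since $\eta\le\delta^2$ and $\delta\ge1/L$, the conditions \eqref{range} hold and \eqref{screen} follows.\qed

\subsection{Proof of Theorem \ref{Thm2}}

Take $\ell=L/2r$. If $\varepsilon_0$ is small, \eqref{range} holds for all $|Z|\le B$. Denote the corresponding rotation by $U_Z$. Fix any normalized vector in the form domain, and let
\[
f(Z):=\av{U_Z^*\,H(Z)\,U_Z}-E_0(0).
\]
By Lemma~\ref{LemVW}, $f\ge0$. By \eqref{apriori}, $\E\le C\,\Theta\,(1+f(0))$.

The state is no longer translation invariant, so $f(Z)-f(0)$ contains a term $Z\,Y$ which is linear in $Z$. We define it as the sum of the following contributions:
\begin{itemize}
\item the sum in \eqref{kinetic}, with $\overline{\hat w(m')}\,\hat w(m)$ replaced by $\delta_{m',0}\,\hat y^1(m)$;
\item \eqref{mass} with $y^1$ in place of $y$, and minus \eqref{photon} with $w_k^1$ in place of $w_k$;
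\item the term $2\operatorname{Re}\,(\rho,\rho'+Z\mathsf r)_c$ of \eqref{coulomb}, with $w_k^1$ in place of $w_k$.
\end{itemize}
We estimate what remains by the triangle inequality in $m$ and $m'$, Lemma~\ref{LemFourier} and the first bound in \eqref{sums}.

In \eqref{kinetic}, the terms with $m=0$ vanish, and the remaining coefficients are bounded by $C\zeta^2\,b(m)\,(\delta_{m',0}+b(m'))$. By \eqref{taylor} and Lemma~\ref{LemBounds}(ii), they contribute at most $C\zeta^2(\log L)^2\,\E/\Lambda$, and so does $K_u$. The remainder in \eqref{mass} is at most $C\zeta^2\log L\;\E/\Lambda$. By \eqref{photonbound} and \eqref{coulombbound}, the remainders in \eqref{photon} and in $(\rho,\rho')_c$, as well as $\|\rho'\|_c^2$, are at most $C\zeta^2\Lambda^2B^{-2}(\log L)^2\,\E$. Lastly, $\|\mathsf r\|_c^2\le C\varepsilon^2$.

Since $\zeta^2\,\Theta/\Lambda=Z^2\eta L^3$ and $\eta L^4\le\varepsilon^2$, we have proved
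\begin{equation}\label{second}
|f(Z)-f(0)-Z\,Y|\le C\,Z^2\varepsilon^2\,(1+f(0))\qquad\forall\,|Z|\le B .
\end{equation}
The linear term is now controlled by positivity. As $1/\varepsilon\le B$, we may take $Z=\pm1/\varepsilon$ in \eqref{second}, and $f\ge0$ yields
\[
|Y|\le C\,\varepsilon\,(1+f(0)).
\]
Inserting this in \eqref{second} gives \eqref{invisible} for $|Z|\,\varepsilon\le1$. For $\varepsilon_0$ small, the variational principle in each sector then gives
\[
|E_q(Z)-E_q(0)|\le C\,|Z|\,\varepsilon\,\big(E_q(0)-E_0(0)+1\big).
\]
The last assertion follows from the cases $q=0$ and $q=1$, because $M_+\ge1$ by Lemma~\ref{LemVW}.\qed

\section{The external field approximation}\label{Sec:ext}

The Dirac equation corresponds to the limit $\alpha\to0$ with $\nu=Z\alpha$ fixed. We check that the level does reach the lower continuum in this limit, in the same regularization. Assume that $n\ge0$ and $\int n=1$, and let $V_\nu(z):=\nu\,(n*|x|^{-1})(0,0,z)$. Suppose that
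\begin{equation}\label{supercritical}
\int_\R\Big(\frac{|f'|^2}{V_\nu}+(2-V_\nu)\,|f|^2\Big)\,dz<0\qquad\text{for some }f\in C_0^\infty(\R).
\end{equation}
This is the functional of \cite{DEL2} at the lower end of the gap, for an extended nucleus and an infinite field. The condition holds for all large $\nu$.

\begin{proposition}\label{Prop}
Assume \eqref{supercritical} and let $\theta>0$. If $B$ and $L$ are large enough, then for every admissible $N$ and $\Lambda$,
\[
\lim_{\alpha\to0}\lambda(\nu/\alpha)\le-1+\theta .
\]
\end{proposition}

\begin{proof}
Let $V:=4\pi\nu L^{-3}\sum_{k\in\mathcal B}|k|^{-2}\hat n(k)\,e^{ik\cdot x}$. Up to an additive constant,
\[
H(\nu/\alpha)=J(D-V)-J(\gamma\,\sigma\cdot A)+\tilde H_f+W(0),\qquad\tilde H_f:=H_f-\inf\operatorname{spec}H_f .
\]
With constants $c$, $c'$ depending on $L$ and $\Lambda$, and for $\alpha\le1$, we have $0\le W(0)\le c'\alpha\,(K+1)$ and
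\[
\tilde H_f\ge\sqrt\alpha\,\tilde H_f\ge\frac c{\sqrt\alpha}\int|A|^2-c'\sqrt\alpha,\qquad
\pm J(\gamma\,\sigma\cdot A)\le\frac c{\sqrt\alpha}\int|A|^2+c'\sqrt\alpha\,(K+1).
\]
These inequalities give a lower bound on the energy. Putting the photons in the ground state of $H_f$ gives a matching upper bound. Hence $\lambda(\nu/\alpha)$ converges to the difference of the infima of $J(D-V)$ in the sectors $Q=1$ and $Q=0$. In the notation of Lemma~\ref{LemVW}, this difference is the limit as $P\to\infty$ of the $(I+1)$-th eigenvalue of $D-V$ on $\mathfrak h_P$.

The periodic Coulomb kernel differs from $1/\operatorname{dist}(x,L\Z^3)$ by $O(1/L)$. Thus, as $L$ and $\Lambda$ tend to infinity, $V\ge-o(1)$ and $V\to\nu\,n*|x|^{-1}$ locally uniformly. Let $\varphi:=\varphi_0(x_\perp)f(z)$, where $\varphi_0$ is the normalized periodized Gaussian of the lowest Landau level, centered at $0$, with $\beta\varphi_0=\varphi_0$. Let $\chi$ be any spinor with $\beta\chi=-\chi$, and $t\in\C$. Completing the square, the form of $D-V+1-\theta$ at $t\varphi+\chi$ is at most
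\[
|t|^2\int\Big(\frac{|\epsilon(p)\varphi|^2}{\theta+V}+(2-\theta-V)\,|\varphi|^2\Big)\,d^3x .
\]
For large $B$ and $L$, the integral is negative by \eqref{supercritical}, because $\varphi_0$ concentrates at $0$. It stays negative when $\varphi$ is projected on $\mathfrak h_P$ with $P$ large. The form is then nonpositive on a subspace of $\mathfrak h_P$ of dimension $I+1$, and the min-max principle concludes the proof.
\end{proof}

\noindent{\bf Remark.} {\it Proposition~\ref{Prop} is not uniform in the volume. We do not prove that pairs are created at intermediate fields for a fixed $\alpha>0$ and $L=\infty$.}

\section{Conclusion}

For a heavy extended nucleus, the limits $\alpha\to0$ and $B\to\infty$ give opposite answers. In the external field approximation, the ground state level lies at the bottom of the gap for all large fields. At any positive coupling, the vacuum ends up screening the nucleus, whatever its charge, and pair creation stops. The mechanism is the same with and without the Landau level ansatz, because it relies only on the imbalance between the two spin directions.

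The results have limits. The constants are not explicit, and the fields required are far beyond those of magnetars. The nucleus is rigid and much larger than the magnetic length, so point charges are not covered. The cutoff is not removed at fixed $B$. We do not know whether the rate $B^{-1/4}\log B$ is close to optimal; linear response at one loop would give $B^{-1/2}$. Finally, it remains open whether Theorem~\ref{Thm2} holds uniformly in the volume, as Theorem~\ref{Thm1} does.

\end{document}
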